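# A short self-contained proof of Kurzweil's theorem for translation surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chaika proved that on every translation surface the flow in almost every direction hits shrinking targets about every point, provided that the radii decrease and have divergent integral. His proof relies on the Kerckhoff–Masur–Smillie theorem and on Masur's quadratic bound for saddle connections. We give a short proof that uses neither. It needs only plane geometry and basic measure theory.

## 1. Introduction

A *translation surface* $Q$ is a compact connected surface obtained from finitely many polygons by gluing sides by translations. Let $\Sigma$ be its set of vertices, which we call *singular* even when the cone angle is $2\pi$. Let $\mu$ be area, and let $F_\theta^t$ be the unit speed flow in direction $\theta$.

**Theorem** (Chaika [3]). *Let $Q$ be any translation surface, and let $f:(0,\infty)\to(0,\infty)$ be nonincreasing with $\int_1^\infty f=\infty$. For almost every $\theta$, the condition*
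$$\operatorname{dist}(F_\theta^t x,y)<f(t)\quad\text{for arbitrarily large }t$$
*holds*

*(a) for every $y\in Q$ and almost every $x$;*

*(b) for every $x$ whose forward orbit avoids $\Sigma$, and almost every $y$.*

**Corollary** (Chaika [3]). *Let $a_n>0$ be nonincreasing with $\sum a_n=\infty$, and let $\pi$ be an irreducible permutation of $d\ge2$ letters. Almost every interval exchange $S$ of $[0,1)$ with permutation $\pi$ has the following property: for every $y$, almost every $x$ satisfies $|S^nx-y|<a_n$ infinitely often.*

Part (a) is the *strong Kurzweil property*, the main theorem of [3] (Theorem 7 in the arXiv version). We prove it under the hypothesis $\int f=\infty$ of Remark 1 there. This covers the formulation with $\int\mu(B(x,f(t)))\,dt=\infty$, since $\mu(B(x,r))=O(r)$. Part (b) is the dual statement from the same remark. The separate Theorems 8 and 9 of [3], in which the radii may depend on the transformation, are not considered here.

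### Previous work

Kurzweil [11] treated circle rotations, and Fuchs and Kim [7] found the exact criterion for a fixed rotation. Chaika and Constantine [4] obtained asymptotics for the number of hits for interval exchanges, under Diophantine conditions.

The only proof of the Theorem that I know is Chaika's. It has four outside inputs:

- unique ergodicity in almost every direction, due to Kerckhoff, Masur and Smillie [10];
- Masur's quadratic upper bound for saddle connections [13];
- Boshernitzan's estimate for gaps between discontinuities [1];
- Boshernitzan's tower lemma [2].

The first two have elementary proofs [8, 16], but these are substantial. To handle every $y$, Chaika also uses a measurable selection of nearly worst points.

### What is new

The contribution is the proof, which quotes none of these four results.

1. **One condition handles all targets.** Proposition 1 gives a sufficient condition on a direction that does not mention $x$ or $y$. So no selection argument is needed, and (a) and (b) have the same proof. The condition also gives ergodicity in a few lines.
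2. **Two planar lemmas replace the counting theorem.** Proposition 2 is a known nondivergence estimate (see Minsky and Weiss [15]). The usual proofs build and enlarge complexes of short saddle connections. We instead apply the pigeonhole principle to the quadrants at the singular points. To my knowledge this argument, Lemmas 3 and 4, is new.

Several ideas are borrowed. The use of good scales comes from [3], and the second moment method is classical [5]. Lemma 1 is a geometric form of the tower lemma of [2]. Lemma 2 is a weak form of the criteria of Boshernitzan [1] and Masur [14]. The plan of finding an isolated saddle connection from a gap between scales comes from [10, 15]. Diagonals of empty rectangles are familiar from [6, 9].

### Conventions

A *saddle connection* is a straight segment that meets $\Sigma$ exactly at its ends. Its *width* and *height* are the absolute values of its horizontal and vertical components. There are finitely many saddle connections of bounded length. Put
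$$\delta_Q(T)=\text{the least width of a saddle connection of height at most }T,$$
with $\min\emptyset=\infty$.

A *rectangle* is an open axis-parallel rectangle in the plane, together with a map to $Q\setminus\Sigma$ that is locally a translation. The map need not be injective. It extends continuously to the boundary, and a boundary point is called *singular* if its image is. We write $|\cdot|$ for one-dimensional Lebesgue measure.

## 2. A criterion for one direction

Let $\phi^t$ be the vertical flow on $Q$, and let $f$ be positive and nonincreasing.

**Proposition 1.** *Suppose that for some $\varepsilon>0$,*
$$\sum_{k\in G}2^kf(2^k)=\infty,\qquad\text{where } G=\{k\ge1:\ \delta_Q(2^k)>\varepsilon2^{-k}\}.\tag{$*$}$$
*Then (a) and (b) hold for $\phi$. The distances can be measured along horizontal segments whose lengths tend to zero. If $y\in\Sigma$, these can be taken on any prescribed horizontal ray from $y$.*

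**Lemma 1.** *A rectangle of height at most $T$ and width less than $\delta_Q(T)$ has at most one singular boundary point, and is embedded.*

*Proof.* A segment joining two singular boundary points would contain a saddle connection, contradicting the definition of $\delta_Q(T)$.

If two interior points had the same image, the segment between them would give a closed geodesic avoiding $\Sigma$. Push it sideways until it meets $\Sigma$. This gives a parallel saddle connection that is no longer, and the same contradiction. ∎

**Lemma 2.** *If $G$ is infinite, then $\phi$ is ergodic.*

*Proof.* Suppose that $E$ is invariant and neither null nor conull. After changing it by a null set, we may assume that it is a union of vertical orbits. Since $Q\setminus\Sigma$ is connected, some horizontal segment in it meets both $E$ and its complement in positive length. By the Lebesgue density theorem and the intermediate value theorem, for every small $w$ this segment contains an interval $I$ with $|I|=w$ and $|E\cap I|=w/2$.

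Take $w=\varepsilon/T$, where $T=2^k$ and $k\in G$ is large. By Lemma 1, $I$ cannot meet $\Sigma$ within time $T/2$ both when flowed up and when flowed down. So it sweeps out an embedded rectangle of height $T/2$. Exactly half of each horizontal section of this rectangle lies in $E$. Writing $\psi^u$ for the horizontal flow, we get
$$\int_{-w}^{w}\mu(E\setminus\psi^{-u}E)\,du\ \ge\ \frac T2\Big(\frac w2\Big)^2=\frac{\varepsilon w}{8}.$$
But the left side is $o(w)$, by continuity of translation in $L^1$. ∎

*Proof of Proposition 1.* Fix $y$ and put $\rho_k=\varepsilon2^{-k-1}$. All indices below are sufficiently large elements of $G$.

**Step 1: $y$ is a top corner of an embedded rectangle $R_k$ of width $\rho_k$ and height $2^k$.**

If $y\in\Sigma$, flow a horizontal segment of length $\rho_k$ ending at $y$ downward for time $2^k$. By Lemma 1 its interior never meets $\Sigma$.

If $y\notin\Sigma$, flow down the horizontal segment of length $2\rho_k$ centred at $y$. If it meets $\Sigma$, cut it there and continue with the longer piece. By Lemma 1 this happens at most once before time $2^k$, so one half of the segment survives.

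In both cases Lemma 1 shows that the resulting rectangle is embedded.

Give $R_k$ coordinates $(u,t)\in(0,\rho_k)\times(0,2^k)$, measured from $y$. Define
$$w_k=\min(f(2^k),\rho_k),\qquad A_k=(0,w_k)\times(2^{k-1},2^k)\subset R_k .$$
If $x=(u,t)\in A_k$, then $\phi^tx$ is at horizontal distance $u<f(t)$ from $y$. It therefore suffices to show that $E=\limsup A_k$ has full measure. Since $\mu(A_k)=\frac12\min(2^kf(2^k),\varepsilon/2)$, condition $(*)$ gives $\sum\mu(A_k)=\infty$.

**Step 2: $\mu(E)>0$.**

Let $j<k$. A horizontal section of $A_j$ crosses $R_k$ completely at most $w_j/\rho_k$ times, and partially at most twice. Each crossing meets $A_k$ in length at most $w_k$. Hence
$$\mu(A_j\cap A_k)\le2^{j-1}\Big(\frac{w_j}{\rho_k}+2\Big)w_k=\frac4\varepsilon\,\mu(A_j)\mu(A_k)+2^{j-k+1}\mu(A_k).$$
Restrict the indices to $[N,N']$ and put $M=\sum\mu(A_k)$. Cauchy–Schwarz, applied to $\sum 1_{A_k}$, gives
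$$\mu\Big(\bigcup A_k\Big)\ge\frac{M^2}{\sum_{j,k}\mu(A_j\cap A_k)}\ge\frac{M^2}{4M^2/\varepsilon+5M}.$$
Letting $N'\to\infty$ and then $N\to\infty$ yields $\mu(E)\ge\varepsilon/4$.

**Step 3: $E$ has full measure.**

For each $t$ we have $\mu(A_k\setminus\phi^{-t}A_k)\le|t|\,w_k$, which is summable in $k$. By the Borel–Cantelli lemma, $E$ is invariant modulo null sets. Lemma 2 now proves (a).

For (b), build the rectangles upward from $x$. The point $(u,t)\in A_k$ is then at horizontal distance $u<f(t)$ from $\phi^tx$, and Steps 2 and 3 are unchanged. ∎

## 3. At each scale, most directions are good

Let $Q_s$ be the image of $Q$ under the shear $(u,t)\mapsto(u-st,t)$. Its vertical flow is the flow on $Q$ with velocity $(s,1)$. The shear preserves area, heights and horizontal segments.

**Proposition 2.** *For every $\eta>0$ there is $\varepsilon>0$ such that, for all large $T$,*
$$\big|\{s\in[-1,1]:\ \delta_{Q_s}(T)\le\varepsilon/T\}\big|\le\eta .$$

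Let $\ell$ be the length of the shortest saddle connection of $Q$. No $Q_s$ has a horizontal saddle connection shorter than $\ell$.

Let $2\pi m$ be the sum of the cone angles. The horizontal rays cut a small neighbourhood of $\Sigma$ into $m$ upper and $m$ lower half-discs. The vertical rays cut these into $4m$ open *quadrants*.

Orient each nonhorizontal saddle connection $v$ upward, and write its vector on $Q$ as $h_v(s_v,1)$. On $Q_s$ it has height $h_v$ and width $h_v|s-s_v|$.

For $0<\beta<\ell$, call $v$ *$\beta$-free* if, on at least one of its two sides, it can be slid horizontally through all distances in $(0,\beta)$ without meeting $\Sigma$. Its endpoints slide along horizontal rays, and cause no obstruction because $\beta<\ell$. Being $\beta$-free does not depend on $s$.

We show that few shears have a free saddle connection of small width, and then that almost every bad shear has one.

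**Lemma 3.** *Let $0<2\alpha\le\beta\le\ell/3$. The set of $s\in[-1,1]$ for which some $\beta$-free saddle connection has width at most $\alpha$ on $Q_s$ has measure at most $16m^2\alpha/\beta$.*

*Proof.* Sort the $\beta$-free saddle connections into $2m^2$ classes, according to the initial half-disc, the terminal half-disc and a free side. Let $v\ne v'$ be in the same class, with $h_{v'}\le h_v$. We claim that
$$h_{v'}|s_v-s_{v'}|\ge\beta .\tag{1}$$

Suppose not, and say that the free side is the right. The slopes differ, since $v$ and $v'$ start in the same half-disc. If $s_{v'}>s_v$, follow $v'$ from the common initial point. If $s_{v'}<s_v$, follow it backward from the common terminal point. In either case it stays in the parallelogram swept out by $v$. It ends at a singular point at horizontal distance $h_{v'}|s_v-s_{v'}|\in(0,\beta)$ to the right of $v$. This contradicts freeness and proves (1).

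By (1), the open intervals $J_v$ with centre $s_v$ and length $\beta/h_v$ are disjoint within each class. The width of $v$ on $Q_s$ is at most $\alpha$ exactly when $s$ lies in the concentric closed interval $I_v$ of length $(2\alpha/\beta)|J_v|$.

If $I_v$ meets $[-1,1]$, then
$$3\beta\le\ell\le h_v(|s_v|+1)\le2h_v+\alpha .$$
Thus $h_v\ge\beta$, so $|J_v|\le1$ and $J_v\subset[-2,2]$. Each class therefore contributes measure at most $4\cdot2\alpha/\beta$. ∎

Now fix $T$, and fix $s$ such that $Q_s$ has no vertical saddle connection. Define the *size* of a quadrant of $Q_s$ to be the least width of a saddle connection of height at most $T$ that leaves $\Sigma$ through it. In a quadrant of size $a$, straight segments from the singular point sweep out a rectangle of width $a$ and height $T$.

Call two quadrants *neighbours* if they share a vertical ray. Their rectangles join along this ray into a single rectangle.

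**Lemma 4.** *Let $0<2\alpha\le\beta<\ell$ and $4m\alpha T<\mu(Q)$. Suppose that every quadrant is either narrow (of size at most $\alpha$) or wide (of size greater than $\beta$), and that at least one is narrow. Then some $\beta$-free saddle connection has width at most $\alpha$ on $Q_s$.*

*Proof.* If a narrow quadrant has a wide neighbour, the saddle connection realizing its size can be slid a distance $\beta$ in the joined rectangle, and we are done. So suppose that the neighbour of every narrow quadrant is narrow. We will show that $Q_s$ has too little area.

Call a saddle connection *thin* if it is a diagonal of a rectangle of width at most $2\alpha$ and height at most $T$. There are finitely many of these, and a narrow quadrant supplies at least one.

*Claim: on each side of a thin saddle connection $v$ there is a triangle whose sides are $v$ and two thin saddle connections.*

By reflection, we may assume that $v$ runs from $p=(0,0)$ to $q=(a,b)$ with $a,b>0$, and that we want the triangle above $v$. Extend the rectangle $(0,a)\times(0,b)$ upward. There are two cases.

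- Its open top side meets a singular point at some height in $[b,T]$. Stop at the first such height, and let $r$ be such a point.
- It does not. Then the quadrant at $p$ containing $v$ has size exactly $a$. Since $a\le2\alpha\le\beta$, this quadrant is narrow, so in fact $a\le\alpha$. Its neighbour then has size $a'\le\alpha$. The joined rectangle $(-a',a)\times(0,T)$ has a singular point $r$ at positive height on its left side.

In both cases $p,q,r$ lie on the boundary of a rectangle of width at most $2\alpha$ and height at most $T$, and $r$ is above the line $pq$. Their horizontal coordinates are distinct by construction. Their heights are distinct because $2\alpha<\ell$. So each side of the triangle $pqr$ is a diagonal of a subrectangle, and is thin. This proves the claim.

Choose such a triangle on each side of each thin saddle connection. Let $U\subset Q_s$ be the union of these finitely many closed triangles. Every side of a chosen triangle has chosen triangles on both sides, so $U\setminus\Sigma$ is open. It is also closed in the connected set $Q_s\setminus\Sigma$. Hence $U=Q_s$.

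On the other hand, each triangle is swept out by segments from its lowest vertex, with vectors in $[-2\alpha,2\alpha]\times[0,T]$. From each of the $m$ upper half-discs, such segments cover area at most $4\alpha T$. So $\mu(U)\le4m\alpha T<\mu(Q)$, a contradiction. ∎

*Proof of Proposition 2.* Take $K>\max(2,4m/\mu(Q))$ and $T\ge3/\ell$. Put
$$\varepsilon=K^{-4m},\qquad \alpha_i=K^i\varepsilon/T\quad(0\le i\le4m).$$
Each pair $(\alpha,\beta)=(\alpha_i,\alpha_{i+1})$ satisfies the numerical hypotheses of Lemmas 3 and 4. Discard the countably many $s$ for which $Q_s$ has a vertical saddle connection.

Suppose that $\delta_{Q_s}(T)\le\varepsilon/T=\alpha_0$. The saddle connection responsible is neither vertical nor horizontal, so some quadrant has size at most $\alpha_0$. The sizes of the other $4m-1$ quadrants miss one of the $4m$ intervals $(\alpha_i,\alpha_{i+1}]$. By Lemma 4, for this $i$ some $\alpha_{i+1}$-free saddle connection has width at most $\alpha_i$ on $Q_s$.

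By Lemma 3, the set of such $s\in[-1,1]$ has measure at most $4m\cdot16m^2/K$. This is at most $\eta$ once $K$ is large. ∎

## 4. Conclusion

*Proof of the Theorem.* We first show:
$$Q_s\text{ satisfies }(*)\text{ for almost every }s\in[-1,1].\tag{2}$$

Put $b_k=2^kf(2^k)$. Since $f$ is nonincreasing with divergent integral, $\sum b_k=\infty$. Given $\eta>0$, take $\varepsilon$ from Proposition 2 and let
$$Y_k=\{s\in[-1,1]:\delta_{Q_s}(2^k)>\varepsilon2^{-k}\},\qquad D_n=\Big\{s\in[-1,1]:\sum_k b_k1_{Y_k}(s)\le n\Big\}.$$
For a suitable $k_0$,
$$2n\ \ge\ \sum_kb_k\,|D_n\cap Y_k|\ \ge\ \sum_{k\ge k_0}b_k\,(|D_n|-\eta).$$
This forces $|D_n|\le\eta$. The sets $D_n$ increase with $n$, and $(*)$ holds outside their union. Since $\eta$ is arbitrary, (2) follows.

The vertical flow on $Q_s$ is $F_\theta^{ct}$, where $\theta$ is the direction of $(s,1)$ and $c=\sqrt{1+s^2}\le2$. Apply (2) and Proposition 1 to the function $t\mapsto f(2t)$. Horizontal lengths agree on $Q$ and $Q_s$, and $f(2t)\le f(ct)$. So (a) and (b) hold for almost every direction in a quarter of the circle. Rotating $Q$ gives the other three quarters. ∎

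*Proof of the Corollary.* We use the standard suspension of Masur [12]. Let $\lambda$ be the length vector of $S$, with $\lambda_i>0$ and $\sum\lambda_i=1$. Put $\tau_i=\pi(i)-i$.

Draw two broken lines from $(0,0)$ to $(1,0)$ using the vectors $(\lambda_i,\tau_i)$, the first in order of $i$ and the second in order of $\pi(i)$. By irreducibility, the first lies above $I=(0,1)\times\{0\}$ and the second lies below it. Gluing corresponding sides gives a translation surface $Q(\lambda)$. The first return map of its vertical flow to $I$ is $S$, and the return times are positive integers. Let $f(t)=a_{\lceil t\rceil}$.

Under a small change of $\lambda$, each saddle connection persists, with the same height and continuously varying width. So $\delta_{Q(\lambda)}(T)$ is upper semicontinuous in $\lambda$, and $(*)$ is a Borel condition on $\lambda$. Moreover $Q(\lambda)_s=Q(\lambda-s\tau)$ whenever $\lambda-s\tau$ is positive. By (2), condition $(*)$ holds almost everywhere on each line parallel to $\tau$ in the simplex. By Fubini it holds for almost every $\lambda$.

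Fix such a $\lambda$ and any $y\in[0,1)$. If $y=0$, prescribe the ray along $I$. By Proposition 1, almost every $z\in Q(\lambda)$ has arbitrarily large times $t$ with
$$\phi^tz\in I\quad\text{and}\quad|\phi^tz-y|<f(t).$$
Since $f$ is nonincreasing, this property passes from $z$ to its whole forward orbit. By Fubini it therefore holds for almost every $x\in I$. The $n$th return of $x$ to $I$ occurs at a time $t\ge n$, when $f(t)\le a_n$. Hence $|S^nx-y|<a_n$ infinitely often. ∎
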